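# Burgers equation with arbitrary Lévy dissipation: global regularity is equivalent to infinite variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Burgers equation, or any uniformly convex conservation law in one dimension, with dissipation given by an arbitrary Lévy generator. We prove that all smooth data have global smooth solutions if and only if the generator has infinite variation. No symmetry, density, monotonicity or scaling is assumed. With finite variation, every nonconstant periodic profile of large amplitude produces a shock. With infinite variation, all periodic $L^1$ data become continuous instantly. The regularity theorem covers operators whose eigenvalues accumulate at zero and for which no Lipschitz modulus of continuity is preserved.

## 1. Introduction

We study
$$u_t+f(u)_x=\mathcal Lu,\qquad u(0,\cdot)=u_0, \tag{1}$$
where $f\in C^\infty(\mathbb R)$, $f''\ge1$, and
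$$\mathcal L\varphi(x)=\sigma\varphi''(x)+b\varphi'(x)+\int\big(\varphi(x+y)-\varphi(x)-y\varphi'(x)1_{|y|\le1}\big)\,\nu(dy).$$
Here $\sigma\ge0$, $b\in\mathbb R$, and $\nu$ is any nonnegative measure on $\mathbb R\setminus\{0\}$ with $\int\min(1,y^2)\,d\nu<\infty$. Every uniformly convex flux satisfies $f''\ge1$ after rescaling time.

We say that $\mathcal L$ has **infinite variation** if
$$\sigma>0\qquad\text{or}\qquad\int_{|y|\le1}|y|\,\nu(dy)=\infty,$$
and **finite variation** otherwise. The fractal Burgers equation is the case $f(u)=u^2/2$, $\mathcal L=-(-\Delta)^\alpha$, $0<\alpha\le1$. This operator has infinite variation exactly when $\alpha\ge1/2$.

### Previous results

Kiselev, Nazarov and Shterenberg [KNS] proved global regularity for $\alpha\ge1/2$ and blow-up for $\alpha<1/2$. Related results were obtained independently by Alibaud, Droniou and Vovelle [ADV] and by Dong, Du and Li [DDL].

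The strongest extension of this dichotomy that I know is due to Dabkowski, Kiselev, Silvestre and Vicol [DKSV]. They take $f(u)=u^2/2$ and a smooth even kernel comparable to $\mathfrak m(|y|)/|y|$. They assume that $r\,\mathfrak m(r)$ is bounded near $0$ and that $r^\gamma\mathfrak m(r)$ is nonincreasing for some $\gamma>0$. They prove:

* global regularity for smooth periodic data if $\int_0^1\mathfrak m=\infty$;
* gradient blow-up for some datum if $\int_0^1\mathfrak m<\infty$ and also $r|\mathfrak m'|\le C\mathfrak m$.

They also treat certain smooth radial multipliers whose kernels need not be positive; those are outside our setting. Miao and Xue [MX] study related drift-diffusion equations under structural assumptions on the kernel. Oh and Pasqualotto [OP] describe the blow-up precisely for smooth symbols of order less than one.

### New results

We remove all structural assumptions from the dichotomy. Put
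$$a(r)=\max\big\{\nu((r/2,r]),\ \nu([-r,-r/2))\big\},\qquad r_k=2^{-k},\qquad \varepsilon_k=r_k\,a(r_k).$$

**Theorem A (regularity).** *Suppose $\mathcal L$ has infinite variation. Let $u_0$ be smooth and periodic, or more generally smooth on $\mathbb R$ and bounded with all derivatives. Then (1) has a unique global solution that is bounded with all derivatives on each strip $[0,T]\times\mathbb R$.*

*Quantitatively, for each $L\ge1$ there is $C=C(f,L)$ with the following property, for every $\mathcal L$. If $u_0$ is smooth and periodic, $|u_0|,|u_0'|,|u_0''|\le L$, and*
$$\sum_{k=0}^n\min(1,\varepsilon_k)\ge Ce^{CT}, \tag{2}$$
*then the solution is smooth on $[0,T]$ and $|u_x|\le2^n$ there.*

In the next two theorems $\mathbb T=\mathbb R/\mathbb Z$, $\bar u$ is the mean of $u_0$, and $\operatorname{TV}$ is total variation on $\mathbb T$.

**Theorem B (shocks).** *Suppose $\mathcal L$ has finite variation, and let $m=\int\operatorname{dist}(y,\mathbb Z)\,\nu(dy)<\infty$. Let $u_0\in C^\infty(\mathbb T)$ and $D=\|u_0-\bar u\|_{L^1}$. If*
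$$D^2>2m\operatorname{TV}(u_0),$$
*then $u_x$ blows up no later than time $1/D$. Moreover, every vanishing viscosity limit has a jump discontinuity in $x$ for a set of times in $(0,1/D)$ of positive measure.*

The hypothesis holds for all sufficiently large multiples of any nonconstant smooth periodic function. Theorems A and B give the complete classification.

**Corollary.** *Every smooth periodic datum has a global smooth solution of (1) if and only if $\mathcal L$ has infinite variation.*

The same threshold governs discontinuities arising from rough data.

**Theorem C (rough data).** *Suppose $\mathcal L$ has infinite variation. The solution operators $S_t$ extend uniquely from $C^\infty(\mathbb T)$ to contractions of $L^1(\mathbb T)$. For every $u_0\in L^1(\mathbb T)$, the function $u(t)=S_tu_0$ lies in $C([0,\infty);L^1)$, is continuous on $(0,\infty)\times\mathbb T$, and solves the equation there in distributions. For all $\tau,A>0$, the family $\{S_tu_0:t\ge\tau,\ |\bar u|\le A\}$ is bounded and equicontinuous.*

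For example, Theorems A and C apply to the one-sided atomic measure $\nu=\sum_{k\ge1}k^{-1}2^k\delta_{2^{-k}}$. They also apply to arbitrarily lacunary measures of infinite variation.

The regularity proofs in [KNS, DKSV] construct a preserved Lipschitz modulus of continuity. Section 8 shows that in our generality there may be no such modulus. It also shows that the gradient bound in Theorem A must depend on $T$, and on more than the $C^1$ norm of $u_0$.

### Method

Section 3 shows that jumps of size about $r$ reduce the oscillation by a definite amount at scale $r$. Summing over scales gives a scale at which the oscillation is much smaller than $r\,a(r)$. This step uses two-point barriers, as in [KNV, KNS], of the time-dependent kind used in [K].

Section 4 is the main new step: one such scale already bounds the gradient. The difficulty is that a jump of size $y$ does not damp oscillations of period $y$. However, gradients grow only under compression, and compression changes the period. We exploit this by subtracting from $u_{xx}$ a large multiple of a difference quotient of $u_x$. The commutator with the transport term then supplies the missing damping.

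That a nondegenerate drift can compensate for an irregular Lévy measure is known for stochastic differential equations [NS, Ku]. Our corrector is in the spirit of hypocoercivity [V], and we combine it with Bernstein's method. The general plan of deducing regularity from small oscillation appears in [CV].

## 2. Preliminaries

On periodic functions, $\mathcal L$ is a Fourier multiplier whose symbol is $O(1+\xi^2)$ and has nonpositive real part. It therefore contributes a nonpositive term to every $H^s$ energy estimate. The usual energy method [T, Chapter 16] gives a unique local smooth periodic solution, which continues as long as $\|u\|_\infty+\|u_x\|_\infty$ stays bounded.

Given a smooth periodic solution $u$, write
$$P=\partial_t+f'(u)\partial_x-\mathcal L .$$

**Contact principle.** Suppose a smooth periodic function $Z$ is nonpositive up to time $t$, and $Z(t,x)=0$. At that point $Z_t\ge0$, $Z_x=0$ and $Z_{xx}\le0$. Hence
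$$\mathcal LZ(t,x)\le-\int|Z(t,x+y)|\,\nu(dy),\qquad PZ(t,x)\ge\int|Z(t,x+y)|\,\nu(dy). \tag{3}$$
In particular $P$ obeys the maximum principle.

**Basic bounds.** The mean is conserved, and $Pu=0$ shows that the range of $u$ does not expand. Since $Pu_x=-f''(u)u_x^2\le-u_x^2$, we have Oleinik's bound
$$u_x\le\min(\max u_0',\ 1/t). \tag{4}$$
If $u$ has period $p$, averaging $u(x)-u(x\pm h)$ over $0\le h\le p$ gives
$$|u-\bar u|\le p/(2t). \tag{5}$$

**Contraction.** The difference $z$ of two smooth solutions on $\mathbb T$ satisfies $z_t+(cz)_x=\mathcal Lz$ with $c$ smooth. For smooth convex $H$ we have $H'(z)\mathcal Lz\le\mathcal L(H(z))$, and so
$$\frac d{dt}\int H(z)\le\int c_x\,\big(H(z)-zH'(z)\big).$$
Take $H(z)=\sqrt{z^2+\delta^2}$ and let $\delta\to0$. This shows that $\|z\|_{L^1}$ is nonincreasing. Comparing $u$ with its translates, we see that $\operatorname{TV}(u)$ and $\|u_t\|_{L^1}$ are nonincreasing too.

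**The case $\sigma>0$.** Here $e^{t\mathcal L}$ is convolution with a probability measure having a Gaussian factor, so $\|\partial_xe^{t\mathcal L}\varphi\|_\infty\le(\sigma t)^{-1/2}\|\varphi\|_\infty$. Duhamel's formula gives
$$\|u_x(t)\|_\infty\le\min\Big(\|u_x(t_0)\|_\infty,\frac{\|u(t_0)\|_\infty}{\sqrt{\sigma(t-t_0)}}\Big)+\int_{t_0}^t\frac{\|f'(u(s))\|_\infty\|u_x(s)\|_\infty}{\sqrt{\sigma(t-s)}}\,ds .$$
The integral can be absorbed on a time interval whose length depends only on $\sigma$, $f$ and $\|u(t_0)\|_\infty$. Restarting the estimate at later times yields
$$\|u_x(t)\|_\infty\le C\Big(1+\min\big(\|u_x(t_0)\|_\infty,(t-t_0)^{-1/2}\big)\Big), \tag{6}$$
with $C$ depending on the same quantities. Thus periodic solutions are global when $\sigma>0$.

**Notation and reflection.** For a smooth periodic solution on a time interval ending at $T$, put
$$\Omega(t_0,h)=\sup\{u(t,x)-u(t,x+h'):\ t_0\le t\le T,\ x\in\mathbb R,\ 0\le h'\le h\}\ge0 .$$
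The substitution $u(t,x)\mapsto-u(t,-x)$, $f(v)\mapsto f(-v)$ reflects $\nu$. It preserves $\Omega$ and all hypotheses of Lemmas 1 and 2 below. In their proofs we may therefore assume $a(r)=\nu((r/2,r])$.

## 3. Loss of oscillation at one scale

**Lemma 1.** *Let $u$ be a smooth periodic solution on $[t_0,T]$. Assume $u_x\le L$ with $L>0$, and $f''\le K$ on the range of $u$. Let $r>0$ and $W\ge\Omega(t_0,2r)+2Lr$. Then*
$$u(t,x)-u(t,x+h)\le W-\frac{\min(W,\,r\,a(r))}{16K}\qquad(0\le h\le r/4) \tag{7}$$
*for $t_0+r/W\le t\le T$. If $|u_x(t_0,\cdot)|\le L$, then (7) holds for all $t\in[t_0,T]$.*

*Proof.* Write $a=a(r)$. The claim is trivial if $a=0$, so assume $a>0$. Put $\kappa=\min(W,ra)/(8K)$. For the first assertion let $\chi(t)=\min(1,(t-t_0)W/r)$, and for the second let $\chi\equiv1$. For $0\le h\le r/2$ define
$$V(t,x,h)=u(t,x)-u(t,x+h),\qquad \omega(t,h)=W-\kappa\chi(t)\,(1-2h/r).$$
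Since $K\ge1$, we have $7W/8\le\omega\le W$. It suffices to prove $V<\omega$.

This holds at $h=0$, where $V=0$, and at $h=r/2$, where $\omega=W$. It also holds at $t=t_0$: in the first case $\omega=W$, and in the second $V\le Lr/2\le W/4$.

If the inequality fails, there is a first contact $V=\omega$ at some $(t,x,h)$ with $t>t_0$ and $0<h<r/2$. There $V_x=0$ and $V_h=\omega_h$, so
$$u_x(x)=u_x(x+h)=-2\kappa\chi/r .$$
Comparing left time derivatives and using (1), we get
$$-\frac{\kappa W}r\le V_t=\frac{2\kappa\chi}r\big(f'(u(x))-f'(u(x+h))\big)+\mathcal LV\le\frac{2K\kappa W}r+\mathcal LV, \tag{8}$$
where $\mathcal L$ acts in $x$.

For $y\in(r/2,r]$ we have $y>h$ and $y+h\le2r$. Therefore
$$V(x,h)+V(x+y,h)=\big[u(x)-u(x+y+h)\big]+\big[u(x+y)-u(x+h)\big]\le\Omega(t_0,2r)+Lr\le W .$$
It follows that $V(x+y,h)-V(x,h)\le W-2\omega\le-3W/4$. By (3), $\mathcal LV\le-3aW/4$. Now (8) gives
$$\tfrac34aW\le3K\kappa W/r\le\tfrac38aW,$$
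a contradiction. ∎

## 4. One good scale controls the gradient

Let $u$ be a smooth periodic solution on $[0,T]$ with $|u_0|,|u_0'|,|u_0''|\le L$, where $L\ge1$. Choose $K\ge1$ such that $f''\le K$ and $|f'''|\le K$ on $[-L,L]$. Define
$$M=16K,\qquad N=5M^2,\qquad \theta=\frac{e^{-4KLMT}}{16N^2},\qquad \eta=\frac{\theta^2}{600NK}. \tag{9}$$

**Lemma 2.** *Suppose that for some $r>0$,*
$$W:=\Omega(0,2r)+2Lr\le\eta\,\min(1,\,r\,a(r)).$$
*Then $|u_x|\le2W/r$ on $[0,T]$.*

*Proof.* Write $a=a(r)$, which is positive by hypothesis. Let $\mu$ be the probability measure $a^{-1}\nu|_{(r/2,r]}$. Put
$$B=\frac{2W}r,\qquad \lambda(t)=\frac\theta r\,e^{4KLMt}.$$
The hypothesis and (9) give, on $[0,T]$,
$$4L\le B\le\lambda,\qquad \theta\le\lambda r\le\frac1{16N^2},\qquad \frac aB\ge\frac{300NK}{\theta^2}\ge MK . \tag{10}$$

Below, functions without an argument are evaluated at $(t,x)$, and $f'',f'''$ are evaluated at $u$. All integrals against $\mu$ are in $y$. We write $\Delta_y\varphi=\varphi(x+y)-\varphi(x)$.

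**Step 1: the quantities and their equations.** Define
$$w=-u_x,\qquad \rho=w+2L,\qquad g=\rho_x,\qquad d=\int\frac{\Delta_y\rho}y\,d\mu,\qquad G=g-Md .$$
By (4), $\rho\ge L$ and $|w|\le\rho$. Differentiating (1) gives
$$P\rho=Q:=f''w^2\ge0,\qquad Pg=3f''wg-f'''w^3 .$$
Introduce the averaged compression
$$\beta(x,y)=\frac{f'(u(x))-f'(u(x+y))}y=\frac1y\int_0^y(f''w)(x+s)\,ds .$$
Since $\mathcal L$ commutes with translations,
$$P[\rho(\cdot+y)](x)=Q(x+y)+y\,\beta\,g(x+y).$$
Consequently
$$Pd=R+\int\beta\,g(x+y)\,d\mu,\qquad R:=\int\frac{\Delta_yQ}y\,d\mu . \tag{11}$$
Substituting $g=G+Md$, we obtain
$$PG=3f''wG-M\int\beta\,G(x+y)\,d\mu+E, \tag{12}$$
where
$$E=3Mf''wd-f'''w^3-MR-M^2\int\beta\,d(x+y)\,d\mu .$$

**Step 2: the bootstrap.** Let $\Phi(\rho)=\rho-\rho^2/(2B)$. We claim that on $[0,T]$
$$|d|<\lambda\Phi(\rho),\qquad |G|<N\lambda\rho . \tag{13}$$
At $t=0$ we have $L\le\rho\le3L<B$, so $\Phi(\rho)\ge L/2$. Also $|d|,|g|\le L$ and $\lambda\ge4$. Hence (13) holds initially.

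Consider any time at which the non-strict versions of (13) hold for all $x$. Since $\Phi(\rho)\le\rho$,
$$|d|\le\lambda\rho,\qquad |\rho_x|=|g|\le2N\lambda\rho . \tag{14}$$
By (10), $2N\lambda r<\log2$. Thus
$$\tfrac12\rho(x)\le\rho(x+s)\le2\rho(x)\qquad(0\le s\le r). \tag{15}$$
Averaging over $s$ gives
$$\rho(x)\le\frac2r\int_0^r\rho(x+s)\,ds=\frac2r\big(u(x)-u(x+r)+2Lr\big)\le B . \tag{16}$$
So (13) implies the lemma.

It remains to exclude a first time at which equality occurs in (13). At such a time (14)–(16) hold for all $x$.

**Step 3: error bounds.** We have $|f''w|\le K\rho$. Since $f''\ge1$, we also have $f''w=f''\rho-2Lf''\ge\rho-2KL$. By (15) and (16), for $0<y\le r$,
$$|\beta|\le\min(2K\rho,\,KB),\qquad \beta\ge\tfrac12\rho-2KL . \tag{17}$$

To estimate $R$, write
$$\Delta_yQ=2f''w\,\Delta_y\rho+f''\,(\Delta_y\rho)^2+\Delta_y\big(f''(u)\big)\,w(x+y)^2 .$$
The three terms contribute to $|R|$ as follows.

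* The first contributes $|2f''wd|\le2K\lambda\rho^2$.
* By (14) and (15), $|\Delta_y\rho|\le4N\lambda\rho y$. So the second contributes at most $16KN^2\lambda^2r\rho^2\le K\lambda\rho^2$.
* We have $|\Delta_y(f''(u))|\le2K\rho y$ and $\rho\le B\le\lambda$. So the third contributes at most $8K\rho^3\le8K\lambda\rho^2$.

Hence $|R|\le11K\lambda\rho^2$. Using (11), (14), (15) and (17), we find
$$|Pd|\le(11+8N)K\lambda\rho^2\le9NK\lambda\rho^2 . \tag{18}$$
Similarly, since $M\ge16$,
$$|E|\le(3M+1+11M+4M^2)K\lambda\rho^2<NK\lambda\rho^2 . \tag{19}$$

**Step 4: no contact for $d$.** Suppose that $Z=\pm d-\lambda\Phi(\rho)$ vanishes at the first contact point, for one choice of sign. We use the identity
$$P(\rho^2)=2\rho P\rho-\Gamma,\qquad \Gamma=2\sigma\rho_x^2+\int(\Delta_y\rho)^2\,d\nu .$$
Since $\rho\le B$, it gives
$$P\Phi(\rho)=(1-\rho/B)\,Q+\frac\Gamma{2B}\ge\frac\Gamma{2B}.$$
At the contact point $|d|=\lambda\Phi(\rho)\ge\lambda\rho/2$. By Jensen's inequality,
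$$\Gamma\ge\frac{ar^2}4\int\Big(\frac{\Delta_y\rho}y\Big)^2d\mu\ge\frac{ar^2}4\,d^2\ge\frac{a\theta^2\rho^2}{16}.$$
Since $\lambda'\Phi(\rho)\ge0$, (18) and (10) yield
$$PZ\le\lambda\rho^2\Big(9NK-\frac{a\theta^2}{32B}\Big)<0 .$$
This contradicts (3).

**Step 5: no contact for $G$.** Suppose that $Z=\pm G-N\lambda\rho$ vanishes at the first contact point. Insert $\pm G(x)=N\lambda\rho$ and $\pm G(x+y)=Z(x+y)+N\lambda\rho(x+y)$ into (12). Since $P\rho\ge0$,
$$PZ\le3KN\lambda\rho^2-MN\lambda\int\beta\,\rho(x+y)\,d\mu+M\int|\beta|\,|Z(x+y)|\,d\mu+|E|-N\lambda'\rho .$$
By (15) and (17), $\beta\,\rho(x+y)\ge\rho^2/4-4KL\rho$. Since $M=16K$ and $\lambda'=4KLM\lambda$, the second term on the right is at most
$$-4KN\lambda\rho^2+N\lambda'\rho .$$
Using (17), (19) and (10), we conclude that
$$PZ\le-KN\lambda\rho^2+|E|+MKB\int|Z(x+y)|\,d\mu<a\int|Z(x+y)|\,d\mu .$$
Because $a\mu\le\nu$, this contradicts (3). Thus (13) holds throughout $[0,T]$. ∎

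## 5. Proof of Theorem A

**The quantitative bound.** Let $u$ be a smooth periodic solution on $[0,T]$, with $L,K,\eta$ as in Section 4. Put
$$\Omega_k=\Omega(0,2r_k)\le2L,\qquad W_k=\Omega_k+2Lr_k .$$
Since $2r_{k+3}=r_k/4$, the second assertion of Lemma 1 gives
$$\min(W_k,\varepsilon_k)\le16K\,(\Omega_k-\Omega_{k+3}+2Lr_k).$$
Summing over $k$,
$$\sum_{k\ge0}\min(W_k,\varepsilon_k)\le16K(6L+4L)=160KL . \tag{20}$$

By (9), we can choose $C=C(f,L)$ so that $Ce^{CT}>160KL/\eta$ for every $T\ge0$. Assume (2). If $W_k>\eta\min(1,\varepsilon_k)$ for all $k\le n$, then $\min(W_k,\varepsilon_k)\ge\eta\min(1,\varepsilon_k)$ for these $k$, contradicting (20). So Lemma 2 applies with $r=r_k$ for some $k\le n$, and
$$|u_x|\le2W_k/r_k\le2\eta\,2^k\le2^n .$$

If (2) holds for $T$, it holds for all smaller times. The bound therefore applies on every subinterval of $[0,T]$ on which the solution exists. By the continuation criterion, the solution exists on $[0,T]$.

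**Periodic data.** The case $\sigma>0$ follows from (6). Otherwise, infinite variation gives
$$2\sum_k\varepsilon_k\ge\int_{|y|\le1}|y|\,d\nu=\infty .$$
Hence
$$\sum_k\min(\delta,\varepsilon_k)=\infty\qquad\text{for every }\delta>0 . \tag{21}$$
So for every $T$ there is an $n$ satisfying (2), and the solution is global.

**Data on the line.** Let $\zeta$ be a smooth cutoff supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Extend $\zeta(x/j)u_0(x)$ with period $4j$. These data are bounded in every $C^k$, uniformly in $j\ge1$. Our gradient bounds do not depend on the period, so they are uniform in $j$ on $[0,T]$.

For $k\ge2$,
$$P\partial_x^ku=-(k+1)f''(u)\,u_x\,\partial_x^ku+F_k(u,u_x,\dots,\partial_x^{k-1}u)$$
with $F_k$ smooth. Induction and the maximum principle bound all space derivatives uniformly in $j$. The equation then bounds the time derivatives. By Arzelà–Ascoli, and dominated convergence in the integral defining $\mathcal L$, a subsequence converges to a solution with datum $u_0$.

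The difference $z$ of two solutions with bounded derivatives satisfies $|Pz|\le C|z|$. The maximum principle, applied along a maximizing sequence, gives $z=0$. ∎

## 6. Proof of Theorem B

In the finite variation case, the drift and the compensator can be absorbed by adding a linear function to $f$. We may thus assume
$$\mathcal L\varphi=\int\big(\varphi(\cdot+y)-\varphi\big)\,d\nu .$$
On $\mathbb T$ we have $\|\varphi(\cdot+y)-\varphi\|_{L^1}\le\operatorname{dist}(y,\mathbb Z)\operatorname{TV}(\varphi)$. Hence
$$\|\mathcal L\varphi\|_{L^1}\le m\operatorname{TV}(\varphi). \tag{22}$$

Let $t_1=1/D$. A vanishing viscosity limit means a limit in $C([0,t_1];L^1)$, along a sequence $\sigma\downarrow0$, of the solutions with operator $\mathcal L+\sigma\partial_x^2$ and datum $u_0$. Such limits exist, by the uniform bounds on $\|u\|_\infty$, $\operatorname{TV}(u)$ and $\|u_t\|_{L^1}$ in Section 2.

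Let $u$ be either such a limit or a smooth solution on $[0,t_1]$. In both cases $u$ is a bounded distributional solution in $C([0,t_1];L^1)$, and
$$\operatorname{TV}(u(t))\le\operatorname{TV}(u_0),\qquad \|u(t_1)-\bar u\|_{L^1}\le\frac1{2t_1}=\frac D2 .$$
We assume that $u(t,\cdot)$ is continuous for almost every $t\in(0,t_1)$ and derive a contradiction.

Let a superscript $\ell$ denote mollification in $x$ at scale $\ell$, and let $H(v)=\sqrt{(v-\bar u)^2+\delta^2}$. Since $\int H''(u^\ell)f(u^\ell)u^\ell_x\,dx=0$,
$$\frac d{dt}\int H(u^\ell)=\int H''(u^\ell)\,u^\ell_x\,\big(f(u)^\ell-f(u^\ell)\big)+\int H'(u^\ell)\,\mathcal Lu^\ell .$$
The first term on the right is bounded in absolute value by
$$\delta^{-1}\operatorname{TV}(u_0)\,\|f(u)^\ell-f(u^\ell)\|_\infty .$$
This is bounded uniformly in $t$ and $\ell$, and it tends to $0$ as $\ell\to0$ whenever $u(t,\cdot)$ is continuous. By (22), the second term is at least $-m\operatorname{TV}(u_0)$.

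Integrate in time, let $\ell\to0$, and then let $\delta\to0$. We obtain
$$D\le\|u(t_1)-\bar u\|_{L^1}+mt_1\operatorname{TV}(u_0)\le\frac D2+\frac{m\operatorname{TV}(u_0)}D<D,$$
a contradiction.

So no smooth solution exists on $[0,t_1]$, and the continuation criterion shows that $u_x$ blows up. Every vanishing viscosity limit is discontinuous in $x$ for a set of times of positive measure. These discontinuities are jumps, because $u(t,\cdot)$ has bounded variation. ∎

## 7. Proof of Theorem C

We first prove boundedness and equicontinuity for smooth data with $|\bar u|\le A$. Put $L=2/\tau$. By (4) and (5), for $t\ge\tau/2$,
$$u_x\le L,\qquad |u-\bar u|\le L/2 .$$
If $\sigma>0$, equicontinuity follows from (6) with $t_0=\tau/2$.

Otherwise (21) holds. Let $K$ bound $f''$ on $[-A-L,A+L]$, and let $T\ge\tau$ be arbitrary. Fix $\delta>0$ and choose $j\ge0$ with $2r_j/\delta\le\tau/2$. For $k\ge j$ define
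$$t_j=\tau/2,\qquad t_{k+1}=t_k+r_k/\delta,\qquad \Omega_k=\Omega(t_k,2r_k).$$
Then $t_k<\tau$, and $\Omega_k$ is nonincreasing in $k$ and at most $L$.

Suppose $\Omega_n\ge\delta$. For $j\le k\le n$, apply the first assertion of Lemma 1 from time $t_k$, with $r=r_k$ and $W=\Omega_k+2Lr_k\ge\delta$. The waiting time $r_k/W$ is at most $t_{k+1}-t_k$. Therefore
$$\Omega_{k+3}\le\Omega_k+2Lr_k-\frac{\min(\delta,\varepsilon_k)}{16K}.$$
Summing gives
$$\sum_{k=j}^n\min(\delta,\varepsilon_k)\le16K(3L+4L).$$
By (21), this fails for some $n$ independent of $u_0$ and $T$. For that $n$ we have $\Omega_n<\delta$, and so
$$-Lh\le u(t,x)-u(t,x+h)<\delta\qquad(t\ge\tau,\ 0\le h\le2r_n).$$
This proves equicontinuity.

Now let $u_0\in L^1$, and mollify it. By $L^1$ contraction, the corresponding solutions converge in $C([0,\infty);L^1)$, and the limit does not depend on the approximation. This defines $S_tu_0$. The bound and the modulus of continuity pass to the limit.

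Equicontinuity in $x$, together with continuity in time with values in $L^1$, gives joint continuity for $t>0$. The bound (5) lets us pass to the limit in the equation. ∎

*Remark.* Any solution that is smooth for $t>0$ and tends to $u_0$ in $L^1$ equals $S_tu_0$: let $s\to0$ in $u(t)=S_{t-s}u(s)$. In particular, the solutions with $L^p$ data constructed in [KNS, Section 5] are unique, a question raised there. This observation uses only the standard $L^1$ contraction.

## 8. An example showing that the form of Theorem A is necessary

Let $f(u)=u^2/2$, $\sigma=b=0$, and
$$y_j=2^{-j!},\qquad \nu=\sum_{j\ge1}y_j^{-1}\big(\delta_{y_j}+\delta_{-y_j}\big).$$
This operator has infinite variation, so all smooth periodic solutions are global.

The jumps $\pm y_j$ with $j\le k$ act trivially on $y_k$-periodic functions. The remaining jumps have second moment
$$2\sum_{j>k}y_j\le4y_k^{k+1}.$$
In particular, the eigenvalue of $\mathcal L$ on $e^{2\pi ix/y_k}$ is $O(y_k^{k-1})$, which tends to $0$.

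**Proposition D.** *For this operator and any $A>0$, the solution with datum $u_0=Ay_k\sin(2\pi x/y_k)$ satisfies*
$$\sup_{0\le t\le1/A}\|u_x(t)\|_\infty^2\ge\frac{A^3\,y_k^{1-k}}{16}.$$

*Proof.* The solution has period $y_k$ and mean zero. Initially $\int_0^1u^2=A^2y_k^2/2$. At $t=1/A$, (5) gives $\int_0^1u^2\le A^2y_k^2/4$. On the other hand,
$$-\frac d{dt}\int_0^1u^2\,dx=\int_0^1\!\!\int\big(u(x+y)-u(x)\big)^2\,\nu(dy)\,dx\le4y_k^{k+1}\|u_x\|_\infty^2 .$$
Integrating over $[0,1/A]$ proves the claim. ∎

There are three consequences.

1. **No gradient bound depends only on $T$ and $\|u_0\|_{C^1}$.** Fix $A$ and let $k\to\infty$. The data are bounded in $C^1$, but the gradients are not uniformly bounded on $[0,1/A]$.

2. **No modulus of continuity $\omega$ with $0<\omega'(0)<\infty$ is preserved.** Fix $A$ with $2\pi A<\omega'(0)$. For large $k$ the datum obeys $\omega$, but the gradient later exceeds $\omega'(0)$.

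3. **No gradient bound in terms of a $C^s$ norm of the datum is uniform in time.** Take $A=y_k^{k/4}$. The data tend to $0$ in $C^\infty$, while $\sup_t\|u_x\|_\infty^2\ge y_k^{1-k/4}/16\to\infty$.
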